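\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\tL}{\mathsf{L}}
\newcommand{\tM}{\mathsf{M}}
\newcommand{\tR}{\mathsf{R}}
\newcommand{\tB}{\mathsf{B}}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\FU}{FU}

\begin{document}

\title[The van der Waerden ideal in the Kat\v{e}tov order]{The van der Waerden ideal and higher-dimensional Ramsey and Hindman ideals in the Kat\v{e}tov order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary: 03E05, 05D10. Secondary: 11B25, 54A20.}

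\keywords{Kat\v{e}tov order, van der Waerden ideal, Hindman ideal, Ramsey ideal, summable ideal, Milliken--Taylor theorem, Hindman space}

\begin{abstract}
An ideal $\I$ on $X$ is \emph{Kat\v{e}tov below} an ideal $\J$ on $Y$ if some map from $Y$ to $X$ sends every set outside $\J$ to a set outside $\I$. Filip\'ow, Kowitz and Kwela asked whether the van der Waerden ideal is below the Ramsey, Hindman or summable ideal. We prove that
\begin{itemize}
\item it is below neither the Ramsey ideal nor the Hindman ideal, and progressions of length three already witness this,
\item it is below the summable ideal if and only if the Erd\H{o}s--Tur\'an conjecture on arithmetic progressions holds (a proof of this conjecture was recently released by OpenAI).
\end{itemize}
We also determine the order when the Ramsey and Milliken--Taylor ideals of all finite dimensions are added. For the latter, the optimal length of progressions is four in every dimension greater than one. As an application, under the continuum hypothesis there is a compact Hausdorff Hindman space which is not van der Waerden. This answers a question of Jones.
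\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The sets which fail the conclusion of a partition theorem form an ideal, and the Kat\v{e}tov order \cite{Katetov} compares partition theorems through these ideals. The comparison has a topological meaning. Kojman \cite{KojmanH,KojmanW} attached a class of sequentially compact spaces to each of the theorems of Hindman and van der Waerden. Under the continuum hypothesis, Kojman and Shelah \cite{KS} found a van der Waerden space which is not Hindman, and Jones \cite{Jones} asked whether there can be a Hindman space which is not van der Waerden. Filip\'ow, Kowitz, Kwela and Tryba \cite{FKKT} reduced his question to the failure of one inequality in the Kat\v{e}tov order.

Filip\'ow, Kowitz and Kwela \cite{FKK} refuted nine of the twelve possible inequalities between the Ramsey, Hindman, van der Waerden and summable ideals. They asked about the other three, one of which is the inequality behind the question of Jones. These three are the starting point of this paper. We first fix the notation.

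The set of natural numbers, including zero, is $\omega$, and $[B]^n$ is the family of $n$-element subsets of $B$. A \emph{$k$-AP} is an arithmetic progression of length $k$ with nonzero difference. For $D\subseteq\omega$, the set $\FS(D)$ consists of the sums of the nonempty finite subsets of $D$.

Nonempty finite subsets of $\omega$ are called \emph{blocks}, and $\FIN$ is the set of all blocks. We write $x<y$ if $\max x<\min y$, and we put
$$\FIN^{[n]}=\{(s_1,\dots,s_n)\in\FIN^n: s_1<\dots<s_n\}.$$
A \emph{block sequence} is an infinite sequence $X=(x_0<x_1<\cdots)$ of blocks. The set of unions of finitely many (at least one) of its terms is $\FU(X)$, and $\FU_n(X)=\FU(X)^n\cap\FIN^{[n]}$.

Ideals are proper and contain all finite sets. For ideals $\I$ on $X$ and $\J$ on $Y$, we write $\I\leq_K\J$, and say that $\I$ is \emph{below} $\J$, if some $f:Y\to X$ satisfies $f[B]\notin\I$ for all $B\notin\J$. Equivalently, $f^{-1}[A]\in\J$ for all $A\in\I$. We consider the following ideals:
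\begin{itemize}
\item the \emph{van der Waerden ideal}
$$\cW=\{A\subseteq\omega: A\text{ contains no $k$-AP for some }k\},$$
\item the \emph{Ramsey ideals} (with $\cR=\cR_2$)
$$\cR_n=\{A\subseteq[\omega]^n: [B]^n\not\subseteq A\text{ for every infinite }B\subseteq\omega\}\qquad(n\geq2),$$
\item the \emph{Hindman ideal}
$$\cH=\{A\subseteq\omega: \FS(D)\not\subseteq A\text{ for every infinite }D\subseteq\omega\},$$
\item the \emph{Milliken--Taylor ideals}
$$\cH_n=\{A\subseteq\FIN^{[n]}: \FU_n(X)\not\subseteq A\text{ for every block sequence }X\}\qquad(n\geq1),$$
\item the \emph{summable ideals}
$$\I_g=\Big\{A\subseteq\omega:\sum_{n\in A}g(n)<\infty\Big\},$$
where $g:\omega\to(0,\infty)$ has divergent sum. For $g(n)=1/(n+1)$ we write $\I_{1/n}$.
\end{itemize}
The ideals $\cH$ and $\cH_1$ are Kat\v{e}tov equivalent (Proposition~\ref{prop:easy}).

By \cite[Theorem~1.1]{FKK}, parts of which come from \cite{Unified,FKKT}, no two of $\cR$, $\cH$, $\I_{1/n}$ are comparable, and none of them is below $\cW$. The problem left open, \cite[Question~1.2]{FKK}, is whether $\cW$ is below $\cR$, $\cH$ or $\I_{1/n}$. Our main result is the following.

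\begin{theorem}\
\label{thm:main}
\begin{enumerate}
\item $\cW\not\leq_K\cR$ and $\cW\not\leq_K\cH$.
\item $\cW\leq_K\I_{1/n}$ if and only if $\cW\subseteq\I_{1/n}$.
\item Apart from the inequality in item (2), the inequalities which hold between distinct ideals among $\cW,\ \I_{1/n},\ \cR_2,\cR_3,\dots,\ \cH_1,\cH_2,\dots$ are exactly
$$\cR_m\leq_K\cR_n\ \ (m<n),\qquad \cH_m\leq_K\cH_n\ \ (m<n),\qquad \cR_m\leq_K\cH_n\ \ (m\leq n).$$
\end{enumerate}
\end{theorem}

The inclusion $\cW\subseteq\I_{1/n}$ is the Erd\H{o}s--Tur\'an conjecture. The inequality $\cW\leq_K\I_{1/n}$ was proposed in \cite{FKK} as a weakening of it, and item (2) says that it has the full strength of the conjecture. Let $r_k(N)$ be the largest size of a subset of $\{1,\dots,N\}$ with no $k$-AP. The main theorem of a recent preprint of OpenAI \cite{OpenAI} states that for every $k\geq3$ there are $C_k,c_k,\varepsilon_k>0$ with
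\begin{equation}
\label{eq:upper}
r_k(N)\leq C_kN\exp\big(-c_k(\log N)^{\varepsilon_k}\big)\qquad(N\geq2),
\end{equation}
and the conjecture follows from this bound. Given that result, Theorem~\ref{thm:main} describes the order on the listed ideals completely. In particular, $\cW\leq_K\I_{1/n}$ is then the only inequality between the four ideals of \cite{FKK}. Our proofs do not use \eqref{eq:upper}, except for one implication which is marked in Theorem~\ref{thm:summable}.

We obtain the negative results about $\cW$ with the best possible lengths of progressions.

\begin{theorem}\
\label{thm:sharp}
\begin{enumerate}
\item For every $n$ and $f:[\omega]^n\to\omega$ there is an infinite $B$ such that $f[[B]^n]$ contains no $3$-AP.
\item For every $f:\omega\to\omega$ there is an infinite $D$ such that $f[\FS(D)]$ contains no $3$-AP.
\item For every $n\geq2$ and $f:\FIN^{[n]}\to\omega$ there is a block sequence $X$ such that $f[\FU_n(X)]$ contains no $4$-AP. For no $n\geq 2$ can $4$ be replaced by $3$.
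\end{enumerate}
\end{theorem}

It is known that $\cW$ is contained in some summable ideal (see \cite[Section~12]{FT}). The next theorem says which summable ideals with monotone weights lie above $\cW$.

\begin{theorem}
\label{thm:summable}
For a nonincreasing $g:\omega\to(0,\infty)$ with divergent sum, consider the conditions:
\begin{enumerate}[(a)]
\item $\cW\subseteq\I_g$,
\item $\cW\leq_K\I_g$,
\item $\sum_{n\geq1}g(n)\exp(-(\log n)^\varepsilon)<\infty$ for every $\varepsilon>0$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). By the bound \eqref{eq:upper} of \cite{OpenAI}, (c) implies (a).
\end{theorem}

The question of Jones is answered in Section~\ref{sec:space}. The answer uses the continuum hypothesis, and we do not know whether such a space exists in ZFC.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Besides Ramsey's theorem, we use the following partition theorem. Its case $d=1$ is Hindman's theorem.

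\begin{theorem}[Milliken \cite{Milliken}, Taylor \cite{Taylor}]
\label{thm:MT}
For every block sequence $T$ and every finite coloring of $\FU_d(T)$ there is a block sequence $T'$ with terms in $\FU(T)$ such that $\FU_d(T')$ is monochromatic.
\end{theorem}

For a block $x$, let $\sigma(x)=\sum_{p\in x}2^p$. If $X$ is a block sequence, then $\sigma[\FU(X)]=\FS(\{\sigma(x_p):p\in\omega\})$.

\begin{proposition}
\label{prop:easy}
We have $\cH\leq_K\cH_1\leq_K\cH$. Moreover, $\cR_n\leq_K\cR_{n+1}$, $\cH_n\leq_K\cH_{n+1}$ and $\cR_n\leq_K\cH_n$.
\end{proposition}

\begin{proof}
The map $\sigma$ witnesses $\cH\leq_K\cH_1$. For every $q$, each infinite set of positive integers has a nonempty finite subset whose sum is divisible by $2^q$. Hence in any infinite $D$ we can successively choose disjoint finite sets with sums $\sigma(x_0),\sigma(x_1),\dots$, where $x_0<x_1<\cdots$. So $\sigma^{-1}$, extended arbitrarily to $0$, witnesses $\cH_1\leq_K\cH$. The next two inequalities are witnessed by deleting the last element or the last block. The final one is witnessed by $s\mapsto\{\min s_1,\dots,\min s_n\}$.
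\end{proof}

We regard $s\in\FIN^{[n]}$ also as a \emph{word}: its \emph{letter} $s(p)$ at a position $p\in\omega$ is $i$ if $p\in s_i$, and is $0$ if $p$ is in none of the blocks. The \emph{support} of $s$ is $s_1\cup\dots\cup s_n$. The set $\FIN^{[0]}$ has one element.

For a block sequence $X$, let $X(s)$ be the result of replacing each point $p$ in each block of $s$ by the set $x_p$. The map $s\mapsto X(s)$ is a bijection from $\FIN^{[n]}$ onto $\FU_n(X)$, and it sends every set $\FU_n(Y)$ onto a set of the same form. So, when looking for a set $\FU_n(Y)$ with a small image under a function $f$, we may replace $f$ by $f\circ X$. For a function $\Phi$ of several words, $\Phi\circ X$ means that $X$ is applied to every argument.

A block sequence $Y$ \emph{fixes $m$} if $y_p=\{p\}$ for all $p<m$. A function $\Phi$ on $(\FIN^{[n]})^r$ is \emph{$m$-stable} if
$$\Phi(Y(s^1),\dots,Y(s^r))=\Phi(s^1,\dots,s^r)$$
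whenever $Y$ fixes $m$ and the words $s^1,\dots,s^r$ are supported in $[0,m+n+2)$. The next lemma is the usual fusion argument.

\begin{lemma}
\label{lem:stable}
Let $\Phi_m$, $m\in\omega$, be functions on $(\FIN^{[n]})^r$, each with finite range. There is a block sequence $X$ such that $\Phi_m\circ X$ is $m$-stable for every $m$.
\end{lemma}

\begin{proof}
Suppose that we have chosen $x_0<\dots<x_{m-1}$ and a block sequence $T$ lying above them. For $u\in\FU_{n+2}(T)$ put $Z_u=(x_0,\dots,x_{m-1},u_1,\dots,u_{n+2})$. Color $u$ by the table of the values $\Phi_m(Z_u(s^1),\dots,Z_u(s^r))$, where the $s^j$ range over the words supported in $[0,m+n+2)$. This is a finite coloring. Take $T'$ from Theorem~\ref{thm:MT}, let $x_m$ be its first term, and continue with the remaining terms of $T'$ in place of $T$.

All $x_p$ with $p\geq m$ belong to $\FU(T')$. So, if $Y$ fixes $m$, then $X(Y(s^j))=Z_u(s^j)$ for some $u\in\FU_{n+2}(T')$ which depends only on $Y$. The value of $\Phi_m$ on these words is therefore the same for all such $Y$, including $Y=(\{0\},\{1\},\dots)$.
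\end{proof}

A pair $s,t\in\FIN^{[n]}$ is a \emph{change} $s\to t$ of \emph{type}
\begin{itemize}
\item $\tL_i$, if $t_i=y\cup s_i$ for a block $y<s_i$,
\item $\tR_i$, if $t_i=s_i\cup y$ for a block $y>s_i$,
\item $\tM_i$, if $s_i=a\cup b$ and $t_i=a\cup y\cup b$ for blocks $a<y<b$,
\item $\tB_i$ (where $i<n$), if $s_i=t_i\cup y$ and $t_{i+1}=y\cup s_{i+1}$ for a block $y>t_i$.
\end{itemize}
In each case the remaining blocks of $s$ and $t$ are required to be equal. Thus we extend the $i$th block on the left, on the right or in the middle, or we move the boundary between two blocks.

All changes of a given type have the form $Y(s)\to Y(t)$ for a single pair $s,t$ supported in $[0,n+2)$. Consequently,
\begin{equation}
\label{eq:types}
\text{a $0$-stable function of two words is constant on the changes of each type.}
\end{equation}
A function $f$ on $\FIN^{[n]}$ \emph{ignores} a type if $f(s)=f(t)$ for all changes $s\to t$ of this type.

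\begin{lemma}
\label{lem:ignore}
Let $f:\FIN^{[n]}\to\omega$.
\begin{enumerate}[(a)]
\item If $f$ ignores $\tR_i$, then it ignores $\tM_i$.
\item If $f$ ignores $\tL_l$ and $\tR_l$ for all $l>i$, then $f(s)$ depends only on $s_1,\dots,s_i$.
\item If $f$ ignores $\tB_i$, or both $\tL_i$ and $\tR_i$, then there is $h:\FIN^{[n-1]}\to\omega$ such that $f[\FU_n(X)]\subseteq h[\FU_{n-1}(X)]$ for every block sequence $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Both $a\cup b$ and $a\cup y\cup b$ extend $a$ on the right.

(b): If $f$ ignores $\tL_l$ and $\tR_l$, then $f(s)=f(t)$ whenever $s$ and $t$ differ only in the $l$th block. Indeed, we may replace $s_l$ and $t_l$ by their first points $\{p\}$ and $\{q\}$, and compare both with $\{p,q\}$. Now, for any large $N$, we can replace $s_n,s_{n-1},\dots,s_{i+1}$ in turn by $\{N+n\},\{N+n-1\},\dots,\{N+i+1\}$ without altering $f(s)$.

(c): In the first case, let $\pi(s)$ be obtained by merging $s_i$ and $s_{i+1}$ into one block. Distinct words with the same image under $\pi$ differ by a change of type $\tB_i$. In the second case, let $\pi(s)$ be obtained by deleting $s_i$, and use the first sentence of the proof of (b). In both cases $f=h\circ\pi$ for some $h$, and $\pi[\FU_n(X)]\subseteq\FU_{n-1}(X)$.
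\end{proof}

Finally, we need Rado's coloring by the last nonzero digit \cite{Rado}. Define $\chi:\mathbb{Z}\to\mathbb{Z}/5\mathbb{Z}$ by $\chi(0)=0$ and $\chi(5^ab)=b\bmod 5$ when $5\nmid b$. Note that $\chi(v)=0$ only for $v=0$.

\begin{lemma}
\label{lem:chi}
Let $k\in\{3,4\}$, and let $d_0,\dots,d_{k-1}$ be integers such that $d_{j+1}-d_j$ does not depend on $j$ and some $d_j$ is $0$. If $\chi$ takes fewer than $k$ values on these integers, then all of them are $0$.
\end{lemma}

\begin{proof}
We have $d_j=(j-j_0)d$ for some $j_0<k$ and $d\in\mathbb{Z}$. If $d\neq0$, then the $k$ residues $\chi(d_j)=(j-j_0)\chi(d)$ are distinct.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Van der Waerden and Hindman ideals are not below Ramsey ideals}

The following theorem contains Theorem~\ref{thm:sharp}(1). For $n=2$, the assertion about $\cH$ is \cite[Theorem~7.2]{FKK}.

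\begin{theorem}
\label{thm:Ramsey}
For every $f:[\omega]^n\to\omega$ there is an infinite $B$ such that $f[[B]^n]$ contains no $3$-AP and belongs to $\cH$. In particular, $\cW\not\leq_K\cR_n$ and $\cH\not\leq_K\cR_n$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Two triples of $n$-element sets have the same \emph{pattern} if an increasing bijection between their unions carries one triple to the other. Apply Ramsey's theorem for $3n$-element sets and identify the homogeneous set with $\omega$. We may then assume that
\begin{enumerate}[(i)]
\item the value $\chi(f(t)-f(s))$ and the truth of the equations $f(s)+f(u)=2f(t)$ and $f(s)+f(t)=f(u)$ depend only on the pattern of $(s,t,u)$.
\end{enumerate}
Suppose that $f(s)=f(t)$ for some $s,t$ whose increasing enumerations differ exactly at the $i$th place. By (i), this holds for all such pairs. Then $f$ factors through the deletion of the $i$th element, and the inductive hypothesis applies. So we may also assume that
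\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $f(s)\neq f(t)$ whenever the increasing enumerations of $s$ and $t$ differ at exactly one place.
\end{enumerate}
We show that $B=\omega$ works.

Suppose that $f(s^0),f(s^1),f(s^2)$ is a $3$-AP. By (i), the equation $f(s^0)+f(s^2)=2f(s^1)$ survives doubling all points, so assume that the three distinct sets $s^j$ consist of even numbers. Let $m$ be the largest number which belongs to some but not all of them. It occupies the same place in every $s^j$ which contains it. Let $t^j$ be $s^j$ with $m$, if present, replaced by $m+1$. The triple keeps its pattern, so the numbers $d_j=f(t^j)-f(s^j)$ satisfy $d_0+d_2=2d_1$. If $m\notin s^j$, then $d_j=0$. The other $d_j$ are nonzero by (ii), and have a common value of $\chi$ by (i). This contradicts Lemma~\ref{lem:chi}.

Next, if $f(s)+f(t)=f(u)$, then no point belongs to exactly one of $s,t,u$. Otherwise we could double all points and move that point by one, which would preserve the equation and alter exactly one of its terms. Hence
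\begin{equation}
\label{eq:schur}
f(s)+f(t)=f(u)\implies s\mathbin{\triangle}t\subseteq u\subseteq s\cup t.
\end{equation}
Suppose that the range of $f$ contains $\FS(D)$ for an infinite $D$. By the $\Delta$-system lemma, there are $s^0,\dots,s^n$, mapped to distinct elements of $D$, such that each $s^j$ has a point $p_j$ lying in none of the others. Put $u^0=s^0$, and for $j\geq1$ choose $u^j$ with $f(u^j)=f(s^0)+\dots+f(s^j)$. By \eqref{eq:schur} and induction on $j$,
$$\{p_0,\dots,p_j\}\subseteq u^j\subseteq s^0\cup\dots\cup s^j.$$
Thus $|u^n|\geq n+1$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Van der Waerden ideal is not below Hindman and Milliken--Taylor ideals}

Blocks can overlap and interlace in infinitely many patterns, so the homogeneity used in the previous section is not available here. Instead, we go to the last position at which the words of a progression differ, and show that this position can be erased.

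\begin{theorem}
\label{thm:Hindman}
Let $k=3$ if $n\leq1$, and $k=4$ if $n\geq2$. For every $f:\FIN^{[n]}\to\omega$ there is a block sequence $X$ such that $f[\FU_n(X)]$ contains no $k$-AP. In particular, $\cW\not\leq_K\cH_n$ for every $n\geq1$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Call a sequence of words $(s^j)_{j<k}$ a \emph{progression} if $(f(s^j))_{j<k}$ is a $k$-AP. Let $\Phi(s^0,\dots,s^{k-1})$ record the value $\chi(f(s^1)-f(s^0))$ and whether $(s^j)_{j<k}$ is a progression. By Lemma~\ref{lem:stable}, we may assume that $\Phi$ is $m$-stable for every $m$. By Lemma~\ref{lem:ignore}(c) and the inductive hypothesis, we may also assume that
\begin{equation}
\label{eq:nondeg}
\text{$f$ ignores no $\tB_i$, and for no $i$ does it ignore both $\tL_i$ and $\tR_i$.}
\end{equation}
We will show that there are no progressions.

\smallskip
\emph{Claim.} Let $(t^j)_{j<k}$ and $(u^j)_{j<k}$ be progressions. Suppose that $f(t^j)=f(u^j)$ for all $j$ in a nonempty set $J$, and that the pairs $t^j\to u^j$ with $j\notin J$ are changes of at most $k-2$ types in total. Then $f$ ignores these types.

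Indeed, by \eqref{eq:types} the value $\chi(f(u)-f(t))$ of a change $t\to u$ depends only on its type. So $\chi$ takes at most $k-1$ values on the numbers $d_j=f(u^j)-f(t^j)$, and all $d_j$ are $0$ by Lemma~\ref{lem:chi}. Thus the value of $\chi$ attached to each of these types is $0$, which proves the claim.

\smallskip
Suppose that a progression $(s^j)_{j<k}$ exists. Let $m$ be the last position at which its words do not all have the same letter, and choose the progression so that $m$ is as small as possible. The words agree above $m$, and the nonzero letters which occur there are $i+1,\dots,n$ for some $0\leq i\leq n$. Since the nonzero letters of a word appear in nondecreasing order and none is skipped, every nonzero letter $s^j(m)$ is $i$ or $i+1$. In particular, there are at most $\min\{n,2\}=k-2$ different nonzero letters at $m$.

Consider blocks $y<z_{i+1}<\dots<z_n$ with $\min y\geq m$, and write $z=(z_{i+1},\dots,z_n)$, which is empty if $i=n$. Let $s^j[y,z]$ be the word which agrees with $s^j$ below $m$, has the letter $s^j(m)$ on $y$, the letter $l$ on $z_l$, and $0$ elsewhere. For each choice of $y,z$, these $k$ words are obtained by applying one block sequence which fixes $m$ to the words $s^j[\{m\},(\{m+1\},\dots,\{m+n-i\})]$. One such choice gives the original progression. By $m$-stability, $(s^j[y,z])_{j<k}$ is a progression for every choice.

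From now on let $y=\{m\}$ and $y'=\{m+1\}$, and fix any $z$ lying above $y'$.

\smallskip
\emph{Case 1: $s^j(m)\neq0$ for all $j$.}
Then $1\leq i<n$, and both $i$ and $i+1$ occur at $m$. Let $z'$ be $z$ with $z_{i+1}$ replaced by $y'\cup z_{i+1}$, and consider the pairs
$$s^j[y\cup y',z]\to s^j[y,z'].$$
If $s^j(m)=i+1$, the two words are equal. If $s^j(m)=i$, they form a change of type $\tB_i$. By the Claim, $f$ ignores $\tB_i$, contrary to \eqref{eq:nondeg}.

\smallskip
\emph{Case 2: $s^j(m)=0$ for some $j$.}
Let $\Lambda$ be the set of nonzero letters at $m$. First consider the pairs
$$s^j[y,z]\to s^j[y\cup y',z].$$
If $s^j(m)=0$, the two words are equal. Otherwise they form a change of type $\tR_i$ or $\tM_{i+1}$, according as $s^j(m)$ is $i$ or $i+1$. Since $|\Lambda|\leq k-2$, the Claim and Lemma~\ref{lem:ignore}(a) give
\begin{equation}
\label{eq:first}
\text{$f$ ignores $\tM_l$ for all $l\in\Lambda$, and it ignores $\tR_i$ if $i\in\Lambda$.}
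\end{equation}
Next consider the pairs
$$s^j[y',z]\to s^j[y\cup y',z].$$
If $s^j(m)=0$, the two words are again equal. If $s^j(m)=l\in\Lambda$ and $\min s^j_l<m$, they form a change of type $\tM_l$, so they have the same image under $f$. In the remaining case $\min s^j_l=m$, and they form a change of type $\tL_l$. The Claim now gives
\begin{equation}
\label{eq:second}
\text{$f$ ignores $\tL_l$ whenever $\min s^j_l=m$ for some $j$.}
\end{equation}

Let $t^j$ be obtained from $s^j[y,z]$ by putting the letter $0$ at $m$. We check that $t^j\in\FIN^{[n]}$ and $f(t^j)=f(s^j[y,z])$. This is clear if $s^j(m)=0$, so let $s^j(m)\in\Lambda$.
\begin{itemize}
\item Suppose that $s^j(m)=i+1$. The block $t^j_{i+1}$ contains $z_{i+1}$, so it is nonempty. The change $t^j\to s^j[y,z]$ has type $\tM_{i+1}$ if $\min s^j_{i+1}<m$, and type $\tL_{i+1}$ otherwise. It is ignored by \eqref{eq:first} or \eqref{eq:second}, respectively.
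\item Suppose that $s^j(m)=i$. Then $f$ ignores $\tR_i$ by \eqref{eq:first}, so it does not ignore $\tL_i$ by \eqref{eq:nondeg}. Hence $\min s^j_i<m$ by \eqref{eq:second}. Thus $t^j_i$ is nonempty, and $t^j\to s^j[y,z]$ is a change of the ignored type $\tR_i$.
\end{itemize}
So $(t^j)_{j<k}$ is a progression whose words agree at all positions $p\geq m$. This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Item (1) is part of Theorem~\ref{thm:Ramsey}. For item (2), apply Theorem~\ref{thm:Hindman} with $n=1$ to $f\circ\sigma$, and put $D=\{\sigma(x_p):p\in\omega\}$. The first assertion of item (3) is Theorem~\ref{thm:Hindman}.

For the second assertion we use an example which goes back to Bergelson and Hindman \cite{BH}. Let $n\geq2$ and $f(s)=\sigma(s_1)+2\sigma(s_2)$. Given a block sequence $X$, extend each of the pairs
$$(x_0,\,x_2),\qquad(x_0\cup x_1,\,x_2),\qquad(x_0,\,x_1\cup x_2)$$
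to an element of $\FU_n(X)$. The three values of $f$ form a $3$-AP with difference $\sigma(x_1)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summable ideals above van der Waerden ideal}

For $k\geq3$, put $\delta_k(N)=r_k(N)/N$. Since $r_k(N)\leq\lceil N/M\rceil r_k(M)$, we have
\begin{equation}
\label{eq:mono}
\delta_k(N)\leq2\delta_k(M)\qquad(1\leq M\leq N).
\end{equation}
The next lemma is a weighted form of a theorem of Koml\'os, Sulyok and Szemer\'edi \cite{KSS}. We prove it by the well-known method of random dilations.

\begin{lemma}
\label{lem:KSS}
Let $M\geq 1$, let $Z\subseteq\omega$ have at most $M$ elements, and let $\mu$ be a finite measure on $Z$. There is $B\subseteq Z$ with no $k$-AP such that $\mu(B)\geq\frac18\delta_k(M)\mu(Z)$.
\end{lemma}

\begin{proof}
Take $A\subseteq\{0,\dots,M-1\}$ of size $r_k(M)$ with no $k$-AP. For $a\in A$, consider the arc
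$$J_a=\Big[\frac{a}{2M},\ \frac{a}{2M}+\frac1{4M}\Big)\subseteq\mathbb{R}/\mathbb{Z}.$$
These arcs are disjoint. Choose $\theta,\eta\in\mathbb{R}/\mathbb{Z}$ uniformly and independently, and put $h(x)=\theta x+\eta$. The values $h(x)$, $x\in Z$, are uniformly distributed and pairwise independent. Let $B$ consist of those $x\in Z$ for which there is $a(x)\in A$ such that $x$ is the only point of $Z$ mapped into $J_{a(x)}$. Each $x\in Z$ belongs to $B$ with probability at least
$$\frac{|A|}{4M}\Big(1-\frac{M-1}{4M}\Big)\geq\frac{\delta_k(M)}8.$$
So some choice of $\theta,\eta$ gives the required bound on $\mu(B)$.

Let $x,y,z\in B$ and $x+z=2y$. Then $h(x)+h(z)=2h(y)$, so the integer $a(x)+a(z)-2a(y)$ is at distance less than $1$ from a multiple of $2M$. Its absolute value is at most $2M-2$, so it is $0$. Since $x\mapsto a(x)$ is injective, it would map a $k$-AP in $B$ to a $k$-AP in $A$. Hence $B$ has no $k$-AP.
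\end{proof}

To apply the lemma to a Kat\v{e}tov reduction, we split the range of the reduction into finite layers between which progressions can hardly pass.

\begin{proposition}
\label{prop:necessary}
If $\cW\leq_K\I_g$, then $\sum_{n\geq1}g(n)\delta_k(n^4)<\infty$ for every $k\geq3$.
\end{proposition}

\begin{proof}
Let $f$ witness $\cW\leq_K\I_g$, and put $\mu(A)=\sum_{f(n)\in A}g(n)$. The measure $\mu$ is finite on every member of $\cW$, in particular on finite sets.

For a finite $Z\subseteq\omega$, let $Z'$ be the union of $Z$ and of all $2k$-APs in $\omega$ with at least two terms in $Z$. A progression is determined by two of its terms and their indices, so $|Z'|\leq|Z|+(2k)^3|Z|^2\leq9k^3|Z|^2$. Put $N_0=36k^3$ and $N_{i+1}=N_i^3$, and define
$$Z_{-1}=\emptyset,\qquad Z_i=\{f(n):n<N_i\}\cup Z_{i-1}',\qquad L_i=Z_i\setminus Z_{i-1}.$$
By induction $|Z_i|\leq2N_i$, because $9k^3(2N_i)^2\leq N_{i+1}$. Lemma~\ref{lem:KSS} gives sets $B_i\subseteq L_i$ with no $k$-AP such that $\mu(B_i)\geq\frac18\delta_k(2N_i)\mu(L_i)$.

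We claim that the union of the $B_i$ with $i$ of a fixed parity has no $2k$-AP. Suppose that $P$ is one, and let $i$ be the largest index with $P\cap B_i\neq\emptyset$. If two terms of $P$ were outside $B_i$, they would lie in $Z_{i-2}$. Then $P\subseteq Z_{i-1}$, which is impossible. So at most one term of $P$ is outside $B_i$. But then $B_i$ contains $k$ consecutive terms of $P$, a contradiction.

Therefore $B=\bigcup_iB_i\in\cW$. Let $i(n)$ be the index with $f(n)\in L_{i(n)}$. Then
$$\sum_{n}g(n)\delta_k(2N_{i(n)})=\sum_i\delta_k(2N_i)\mu(L_i)\leq8\mu(B)<\infty.$$
If $N_{j}\leq n<N_{j+1}$, then $i(n)\leq j+1$, so $2N_{i(n)}\leq2n^3\leq n^4$. By \eqref{eq:mono}, $\delta_k(n^4)\leq2\delta_k(2N_{i(n)})$ for all $n\geq N_0$, and the proposition follows.
\end{proof}

\begin{lemma}
\label{lem:sufficient}
If $g$ is nonincreasing and $\sum_{n\geq1}g(n)\delta_k(n)<\infty$ for every $k\geq3$, then $\cW\subseteq\I_g$.
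\end{lemma}

\begin{proof}
If $A$ has no $k$-AP, then \eqref{eq:mono} gives, for every $j\in\omega$,
$$\sum_{n\in A\cap[2^{j+1},2^{j+2})}g(n)\leq 2^{j+1}g(2^{j+1})\delta_k(2^{j+1})\leq4\sum_{2^j\leq n<2^{j+1}}g(n)\delta_k(n).$$
Summing over $j$, we get $A\in\I_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $\cW\subseteq\I_{1/n}$, then the identity witnesses $\cW\leq_K\I_{1/n}$. Conversely, let $\cW\leq_K\I_{1/n}$ and $k\geq3$. By \eqref{eq:mono}, for $n\geq1$ we have
$$\sum_{n^4\leq v<(n+1)^4}\frac{\delta_k(v)}{v+1}\leq2\delta_k(n^4)\log\frac{(n+1)^4}{n^4}\leq\frac{16\,\delta_k(n^4)}{n+1}.$$
The right-hand side is summable by Proposition~\ref{prop:necessary}, so Lemma~\ref{lem:sufficient} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:summable}]
Clearly (a) implies (b). Assume (b) and fix $\varepsilon>0$. By Rankin's theorem \cite{Rankin}, for every $\gamma>0$ there is $k$ such that $\delta_k(N)\geq\exp(-(\log N)^\gamma)$ for all large $N$. Taking $\gamma=\varepsilon/2$, we get $\delta_k(n^4)\geq\exp(-(\log n)^\varepsilon)$ for all large $n$. So (c) follows from Proposition~\ref{prop:necessary}.

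Finally, \eqref{eq:upper} gives $\delta_k(n)\leq\exp(-(\log n)^{\varepsilon_k/2})$ for all large $n$. So (c) implies (a) by Lemma~\ref{lem:sufficient}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summable ideal is not below Milliken--Taylor ideals}

The following extends the result $\I_{1/n}\not\leq_K\cH$ of \cite[Theorem~3.2]{FKKT}. As there, the idea is to bound the number of small values.

\begin{proposition}
\label{prop:sum}
If $g$ tends to $0$, then $\I_g\not\leq_K\cH_n$ for every $n$.
\end{proposition}

\begin{proof}
Let $f:\FIN^{[n]}\to\omega$. Choose $T_0<T_1<\cdots$ such that $g(v)\leq(2n+2)^{-m}$ for $v\geq T_m$. By Lemma~\ref{lem:stable}, we may assume that $\Phi_m(s)=\min\{f(s),T_m\}$ is $m$-stable for every $m$.

Given a word $s$, collapse the nonempty sets among $s_l\setminus[0,m)$, $1\leq l\leq n$, to the consecutive points $m,m+1,\dots$. This shows that $s=Y(t)$, where $Y$ fixes $m$ and $t$ is supported in $[0,m+n)$. So $\Phi_m$ has at most $(n+1)^{m+n}$ values, and the range $A$ of $f$ has at most that many elements below $T_m$. Hence
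$$\sum_{v\in A,\ v\geq T_0}g(v)\leq\sum_{m\in\omega}\frac{(n+1)^{m+1+n}}{(2n+2)^{m}}<\infty,$$
that is, $A\in\I_g$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ramsey ideals are not below Milliken--Taylor ideals of smaller dimension}

For $n=1$, the next theorem is \cite[Theorem~8.1]{FKK}, and the proof below is a shorter one. Its consequence $\cR_{n+1}\not\leq_K\cR_n$ is a combinatorial counterpart of the separation of $n$-Ramsey from $(n+1)$-Ramsey spaces by Kubi\'s and Szeptycki \cite{KubisSzeptycki}.

\begin{theorem}
\label{thm:dimension}
$\cR_{n+1}\not\leq_K\cH_n$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Let $f:\FIN^{[n]}\to[\omega]^{n+1}$, and write $f(s)=\{f_0(s)<\dots<f_n(s)\}$. By Lemma~\ref{lem:stable}, we may assume that
$$\Phi(s,t)=\{(a,b):f_a(s)=f_b(t)\}$$
is $m$-stable for every $m$. By \eqref{eq:types}, if $f_a$ is preserved by one change of some type, then it ignores that type. Suppose, towards a contradiction, that the range of $f$ contains $[V]^{n+1}$ for an infinite set $V=\{v_0<v_1<\cdots\}$.

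No $f_a$ is constant. So, by Lemma~\ref{lem:ignore}(b) with $i=0$, some type in the list
$$\tL_1,\ \tR_1,\ \tL_2,\ \tR_2,\ \dots,\ \tL_n,\ \tR_n$$
is not ignored by $f_a$. Let $\theta_a$ be the last such type. Put $\tau_a(s)=\min s_i$ if $\theta_a=\tL_i$, and $\tau_a(s)=\max s_i$ if $\theta_a=\tR_i$. With this $i$ and with $m=\tau_a(s)$, let $c_a(s)$ be the word which agrees with $s$ on $[0,m]$, has the letters $i+1,\dots,n$ at the positions $m+1,\dots,m+n-i$, and is $0$ afterwards. Then
\begin{equation}
\label{eq:cut}
\tau_a(c_a(s))=\tau_a(s)\qquad\text{and}\qquad f_a(c_a(s))=f_a(s).
\end{equation}
The second equality follows from Lemma~\ref{lem:ignore}(b) and the fact that $f_a$ ignores $\tR_i$ when $\theta_a=\tL_i$. In particular, $f_a$ takes finitely many values on each set $\{s:\tau_a(s)=m\}$.

\smallskip
\emph{Claim.} If $f_a(s)=f_b(t)$, then $\tau_a(s)=\tau_b(t)$, and $\theta_a,\theta_b$ are both $\tL$-types or both $\tR$-types.

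Suppose not. By symmetry we may assume that, for $m=\tau_a(s)$, one of the following holds:
\begin{enumerate}[(i)]
\item $\tau_b(t)<m$,
\item $\tau_b(t)=m$, $\theta_a=\tR_i$ and $\theta_b=\tL_l$ for some $i,l$.
\end{enumerate}
By \eqref{eq:cut}, we may assume that $s=c_a(s)$ and $t=c_b(t)$. Both words are then supported in $[0,m+n]$. For a block $y\subseteq\{m,m+1\}$, let
$$Y_y=(\{0\},\dots,\{m-1\},\,y,\,\{m+2\},\{m+3\},\dots).$$
By $m$-stability, $f_a(Y_y(s))=f_b(Y_y(t))$ for each such $y$. Put $w=\{m,m+1\}$. Put $y=\{m\}$ if $\theta_a$ is an $\tR$-type, and $y=\{m+1\}$ otherwise. Then $Y_y(s)\to Y_w(s)$ is a change of type $\theta_a$, so it alters $f_a$. Consequently $f_b(Y_y(t))\neq f_b(Y_w(t))$. In case (i), however, $c_b$ maps both $Y_y(t)$ and $Y_w(t)$ to $t$, which contradicts \eqref{eq:cut}. In case (ii), $Y_y(t)\to Y_w(t)$ is a change of type $\tR_l$, which $f_b$ ignores. This proves the claim.

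\smallskip
For $a<n$, the number $v_{a+1}$ is a value of both $f_a$ and $f_{a+1}$. By the Claim, $\theta_0,\dots,\theta_n$ are all $\tL$-types or all $\tR$-types. There are only $n$ types of each kind, so $\theta_a=\theta_b$ for some $a<b$, and hence $\tau_a=\tau_b$. By the Claim again, $\tau_a$ is constant on $S=\{s:f_a(s)=v_a\}$. So $\tau_b$ is constant on $S$, and $f_b[S]$ is finite. But $f[S]$ contains every element of $[V]^{n+1}$ which begins with $v_0,\dots,v_a$, so $f_b[S]$ is infinite, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) and (3)]
The listed inequalities hold by Proposition~\ref{prop:easy}. That proposition and transitivity exclude the others as follows.
\begin{itemize}
\item Neither $\cW$ nor $\I_{1/n}$ is below any $\cH_m$ or $\cR_m$, by Theorem~\ref{thm:Hindman} and Proposition~\ref{prop:sum}. This also gives item (1).
\item No $\cH_m$ is below any $\cR_n$, by Theorem~\ref{thm:Ramsey}.
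\item If $m>n$, then neither $\cR_m$ nor $\cH_m$ is below $\cH_n$ or $\cR_n$, by Theorem~\ref{thm:dimension}.
\item No $\cR_m$ or $\cH_m$ is below $\cW$ or $\I_{1/n}$, and $\I_{1/n}$ is not below $\cW$, by \cite[Theorem~1.1]{FKK}.\qedhere
\end{itemize}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Hindman space which is not van der Waerden}
\label{sec:space}

A space is \emph{van der Waerden} \cite{KojmanW} if every sequence $(p_n)_{n\in\omega}$ in it has a convergent subsequence indexed by a set outside $\cW$. It is \emph{Hindman} \cite{KojmanH} if for every such sequence there are a point $p$ and an infinite $D\subseteq\omega$ such that each neighborhood of $p$ contains $\{p_n:n\in\FS(D\setminus F)\}$ for some finite $F$.

Under the continuum hypothesis, Theorem~\ref{thm:main}(1) and \cite[Theorem~2.5]{FKKT} already give a $T_1$ Hindman space which is not van der Waerden. Kojman's definitions concern Hausdorff spaces, so we include a Hausdorff example. It is built from an almost disjoint family, by the method of \cite{KS,Unified}.

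\begin{corollary}
Assume the continuum hypothesis. There is a separable compact Hausdorff space which is Hindman but not van der Waerden.
\end{corollary}

\begin{proof}
Let $h$ be a function on $\FIN$. Say that a block sequence $X$ \emph{decides} a set $S$ for $h$ if, for some $m$, the set $h[\FU((x_p)_{p\geq m})]$ is contained in $S$ or disjoint from $S$. Any countably many sets $S_m$ can be decided at once, even inside a given set $\FU(T)$. To see this, apply Lemma~\ref{lem:stable} with $\Phi_m(s)$ recording whether $h(T(s))\in S_m$.

Enumerate the subsets of $\omega$ outside $\cW$ as $E_\xi$, and the functions from $\FIN$ to $\omega$ as $h_\xi$, where $\xi<\omega_1$. We recursively choose $A_\xi,C_\xi\in\cW$ and block sequences $X_\xi$ such that
\begin{enumerate}[(a)]
\item $A_\xi$ is an infinite subset of $E_\xi$, and $A_\xi\cap(A_\eta\cup C_\eta)$ is finite for all $\eta<\xi$,
\item $C_\xi=h_\xi[\FU(X_\xi)]$,
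\item $X_\xi$ decides for $h_\xi$ all singletons and all $A_\eta$ with $\eta\leq\xi$.
\end{enumerate}
Finitely many members of $\cW$ cannot cover $E_\xi$, so a rapidly increasing diagonal sequence gives $A_\xi\in\cW$ as in (a). Theorem~\ref{thm:Hindman} and the first paragraph then give $X_\xi$ and $C_\xi$. Note that $X_\xi$ also decides $A_\eta$ for $\eta>\xi$, since $A_\eta\cap C_\xi$ is finite.

Add to the discrete space $\omega$ a point $a_\xi$ for each $\xi<\omega_1$, with basic neighborhoods $\{a_\xi\}\cup(A_\xi\setminus F)$ for finite $F$. Let $K$ be the one-point compactification of this locally compact Hausdorff space. Then $\omega$ is dense in $K$. Let $\mathcal{S}$ be the family of the sets $\{v\}$, $v\in\omega$, and $\{a_\xi\}\cup A_\xi$, $\xi<\omega_1$. These sets are clopen and separate the points of $K$.

The space $K$ is not van der Waerden. Indeed, no sequence $(n)_{n\in E_\xi}$ converges, because both $A_\xi$ and $E_\xi\setminus A_\xi$ are infinite.

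Finally, let $(p_n)_{n\in\omega}$ be a sequence in $K$, and put $h(s)=p_{\sigma(s)}$. By Theorem~\ref{thm:MT}, there is a block sequence $T$ such that $h\circ T$ maps into $\omega$ or into $K\setminus\omega$. In the first case $h\circ T=h_\xi$ for some $\xi$, and $X_\xi$ decides all members of $\mathcal{S}$ for it. In the second case only countably many members of $\mathcal{S}$ meet the range of $h\circ T$, and the first paragraph applies. So in both cases some block sequence $X$ decides all members of $\mathcal{S}$ for $h$. The filter generated by the sets $h[\FU((x_p)_{p\geq m})]$ then has at most one cluster point, and it converges because $K$ is compact. Thus $D=\{\sigma(x_p):p\in\omega\}$ is as required, and $K$ is Hindman.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
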